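\documentclass[12pt,reqno]{amsart}

\usepackage[headings]{fullpage}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\Fq}{{\mathbb F_q}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\R}{{\mathcal R}}

\begin{document}

\title{On the distribution of balanced cyclic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subgroup of $(\Z/d\Z)^\times$ is \emph{balanced} if exactly half of each
of its cosets is represented in $(0,d/2)$. Pomerance and Ulmer showed that
for a fixed integer $p$ with $|p|>1$, all but
$O_p(x/(\log x)^{\epsilon_p})$ of the moduli $d\le x$ for which $p$ generates
a balanced subgroup have $\frac12d+1$ in that subgroup, and that for odd $p$
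the number of these moduli has order $x/\log\log x$. We give a short proof
covering every $p$. It rests on a new necessary condition for balance, which
involves only the power of 2 in the order of $p$ modulo two primes, and it
does not use the Chebotarev density theorem.
\end{abstract}

\maketitle

\section{Introduction}

For an integer $d>2$, put $\U_d=(\Z/d\Z)^\times$ and let $A_d$ be the set of
units represented in $(0,d/2)$, so that $\U_d$ is the disjoint union of $A_d$
and $-A_d$. Following Pomerance and Ulmer \cite{PU}, we call a subgroup
$H\subset\U_d$ \emph{balanced} when $A_d$ contains exactly half of each coset
of $H$. For $p$ coprime to $n$, we write $\langle p\rangle_n$ for the group of
powers of $p$ modulo $n$ and $l_p(n)$ for its order.

The definition is motivated by a theorem of Concei\c c\~ao, Hall, and Ulmer,
which we quote only for context.

\begin{thm}[\cite{CHU}]
If $q$ is a power of an odd prime $p$ and $p\nmid d$, then the rank of
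$y^2=x(x+1)(x+u^d)$ over $\Fq(u)$ is the sum of $\varphi(n)/l_q(n)$ over the
divisors $n>2$ of $d$ for which $\langle p\rangle_n$ is balanced.
\end{thm}

There are two evident sources of balanced subgroups. Multiplication by $-1$
exchanges the two halves of $\U_d$. When $4\mid d$, so does multiplication by
$\frac12d+1$, which sends a unit $a$ to $a+\frac12d$. Any subgroup containing
one of these elements is therefore balanced.

The main distribution result of \cite{PU} has two parts. For fixed odd $p$,
the second source supplies on the order of $x/\log\log x$ moduli $d\le x$ with
$\langle p\rangle_d$ balanced. For any fixed $p$, the remaining balanced moduli
number $O_p(x/(\log x)^{\epsilon_p})$. The purpose of this note is to give a
simpler proof of these statements (Theorems~\ref{thm:dist0}
and~\ref{thm:dist1}).

The difficulty lies in showing that a subgroup is \emph{not} balanced. In
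\cite{PU} the prime powers in $d$ are sorted into four types, a character is
built in six stages with the help of three auxiliary primes, and two of these
primes are found by applying Chebotarev's theorem to non-abelian fields.
Squares and twice squares $p$ require modifications that are not written out.
We replace all this with one observation (Theorem~\ref{thm:key}): if
$\langle p\rangle_d$ is balanced and does not come from the second source, and
$t\mid d$ is an odd prime with $8\mid l_p(t)$, then $l_p(d)/l_p(t)$ is odd.
Its proof is a choice among four characters. Both parts of the distribution
result then become questions about the power of 2 in $l_p(r)$ for primes $r$,
and a single family of primes answers both. For odd $p$ this family is defined
by congruences. We treat every $p$, and we retain the exponent
$\epsilon_p=1/16$ of \cite{PU} when $|p|$ is neither a square nor twice a
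square.

Several ideas are taken from \cite{PU}, although none of its results is
assumed. These are the detection of imbalance by an odd character, the use of
quadratic characters to put primes into the conductor, the adjustment of the
value at $p$ at a prime where the order of $p$ is most divisible by 2, and the
plan of the count in Theorem~\ref{thm:dist0}.

\section{Balanced subgroups and primitive characters}

Throughout, we write $d=2^jm$ with $m$ odd. Let $d^*$ be the product of the
distinct primes dividing $m$, multiplied by $2^j$ if $j\ge2$. The following
lemma is the only part of the character criterion of \cite[Section~2]{PU} that
we need.

\begin{lemma}\label{lem:char}
If some odd primitive character $\chi$ modulo $d^*$ is trivial on the subgroup
$H\subset\U_d$, then $H$ is not balanced.
\end{lemma}

\begin{proof}
Put $f=d^*$ and $c=\sum_{0<a<f/2}\chi(a)$. We recall the classical formula
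$$
c=\frac{\tau(\chi)}{\pi i}\,\bigl(2-\bar\chi(2)\bigr)L(1,\bar\chi),
$$
where $\tau(\chi)$ is the Gauss sum. (Set $y=a/f$ in
$\operatorname{sgn}\sin2\pi y=\frac4\pi\sum_{n\ge1,\ n\text{ odd}}
\frac1n\sin2\pi ny$, multiply by $\chi(a)$, and sum over $a$ modulo $f$, using
$\sum_a\chi(a)\sin(2\pi na/f)=-i\bar\chi(n)\tau(\chi)$.) Since
$|\tau(\chi)|=\sqrt f$ and, by Dirichlet's theorem, $L(1,\bar\chi)\ne0$, we
have $c\ne0$.

Now let $S=\sum_{a\in A_d}\chi(a)$. If $j\ne1$, then $d$ is an odd multiple of
$f$ with the same prime factors, and removing complete periods from $(0,d/2)$
gives $S=c$. If $j=1$, the same reasoning applied to $m$ gives
$$
S=\sum_{0<a<m}\chi(a)-\sum_{0<a<m/2}\chi(2a)=-\chi(2)c.
$$
In either case $S\ne0$. But $\chi$ is constant on cosets of $H$, so if $H$
were balanced we would have $S=\frac12\sum_{a\in\U_d}\chi(a)=0$.
\end{proof}

\section{Balanced subgroups and the power of 2 in the order}

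From now on $p$ is a fixed integer with $|p|>1$. As in \cite{PU}, put
\begin{align*}
\B_p&=\{d>2:(d,p)=1,\ \langle p\rangle_d\text{ is balanced}\},\\
\B_{p,0}&=\{d>2:(d,p)=1,\ 4\mid d,\ \tfrac12d+1\in\langle p\rangle_d\},
\end{align*}
and $\B_{p,*}=\B_p\setminus\B_{p,0}$. For $n$ coprime to $p$, let
$$
w(n)=v_2(l_p(n)),
$$
where $v_2$ is the 2-adic valuation. By the Chinese remainder theorem,
$w(d)=\max\{w(2^j),w(m)\}$. For an odd prime $r$ the kernel of
$\U_{r^a}\to\U_r$ has odd order, so $w(m)$ is the maximum of $w(r)$ over the
primes $r\mid m$ (and is 0 if $m=1$).

Here is the necessary condition on which the proof rests.

\begin{thm}\label{thm:key}
If $d\in\B_{p,*}$, then no odd prime $t\mid d$ satisfies $3\le w(t)<w(d)$.
\end{thm}

This is an analogue of the familiar fact that when $d$ divides some $p^n+1$,
all odd primes $t\mid d$ have the same value of $w(t)$; see \cite{Moree}.
Before the proof, we describe $\B_{p,0}$ in terms of $w$. The second assertion
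below is implicit in \cite[Section~4]{PU}.

\begin{lemma}\label{lem:B0}
Let $d=2^jm$ be coprime to $p$. If $d\in\B_{p,0}$, then $w(m)<w(2^j)$. The
converse holds provided that $w(2^j)\ge2$.
\end{lemma}

\begin{proof}
If $4\mid d$ and $p^n\equiv\frac12d+1\pmod d$, then $n$ is divisible by
$l_p(m)$ but not by $l_p(2^j)$, which is a power of 2. Hence
$w(m)\le v_2(n)<w(2^j)$.

Conversely, the hypotheses imply that $4\mid d$ and that $n=l_p(d)/2$ is even
and divisible by $l_p(m)$. Thus $p^n\equiv1\pmod{4m}$, while $p^n$ has order 2
modulo $2^j$. This forces $v_2(p^n-1)=j-1$, and so
$p^n\equiv\frac12d+1\pmod d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Suppose that $t$ is such a prime. Since $d\notin\B_{p,0}$,
Lemma~\ref{lem:B0} shows that $w(m)=w(d)$, so some odd prime $r\mid d$ has
$w(r)=w(d)$. The element $u=p^{l_p(d)/2}$ then satisfies
$$
u^2\equiv1\pmod d,\qquad -u\equiv1\pmod r,\qquad -u\equiv-1\pmod t.
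$$

Let $\theta$ be the product of the Legendre symbols modulo the odd primes
dividing $d$ other than $r$ and $t$, multiplied, if $j\ge2$, by any primitive
character modulo $2^j$. Let $\alpha$ be a character modulo $t$ of order
$2^{v_2(t-1)}$. It is injective on the Sylow 2-subgroup of $\U_t$, so
$\alpha(-u)=-1$ and $\alpha(p)$ has order $2^{w(t)}\ge8$. Consider
$$
\theta\alpha,\qquad\theta\alpha^2,\qquad\theta\alpha^3,\qquad\theta\alpha^4.
$$
At $-u$ these characters take the values $1$ and $-1$ alternately, and at $p$
they take four different values. So one of them, $\psi$, has
$$
\psi(-u)=-1\qquad\text{and}\qquad\psi(p)\ne1.
$$

The order of $\psi(p)$ is a power of 2 dividing $l_p(d)$, so it divides
$l_p(r)$. Hence there is a character $\rho$ modulo $r$, necessarily
non-trivial, with $\rho(p)=\psi(p)^{-1}$. Let $\chi=\rho\psi$. This is a
product of primitive characters to pairwise coprime moduli whose product is
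$d^*$, so it is primitive modulo $d^*$. We have $\chi(p)=1$, hence
$\chi(u)=1$, and therefore
$$
\chi(-1)=\chi(-u)=\rho(1)\psi(-u)=-1.
$$
By Lemma~\ref{lem:char}, $\langle p\rangle_d$ is not balanced, a
contradiction.
\end{proof}

\section{Distribution of the balanced moduli}

For a set $\B$ of positive integers, $\B(x)$ denotes the number of its members
up to $x$. Write $|p|=b^{2^s}$, where $s\ge0$ and $b$ is a positive integer
that is not a square, and put
$$
e=\begin{cases}s+1&\text{if $b$ is twice a square,}\\
s&\text{otherwise.}\end{cases}
$$
The next two statements are Theorems~4.1 and~4.2 of \cite{PU} (in the
numbering of the arXiv version), with $\epsilon_p$ made explicit.

\begin{thm}\label{thm:dist0}
If $p$ is odd and $|p|>1$, then for all large $x$,
$$
\frac{x}{\log\log x}\ll_p\B_{p,0}(x)\ll_p\frac{x}{\log\log x}.
$$
\end{thm}

\begin{thm}\label{thm:dist1}
If $|p|>1$ and $\epsilon_p=2^{-e-4}$, then for all $x\ge3$,
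$$
\B_{p,*}(x)\ll_p\frac{x}{(\log x)^{\epsilon_p}}.
$$
\end{thm}

In particular, $\B_p(x)\sim\B_{p,0}(x)$ when $p$ is odd.

Moree \cite{Moree} found an asymptotic formula for the number of $d\le x$ with
$-1\in\langle p\rangle_d$, and Pomerance and Ulmer conjectured that
$\B_{p,*}(x)$ is asymptotic to this count. That finer statement, which we do
not pursue, was proved by Engberg \cite{Engberg}; see the account in
\cite[Section~1]{MMZ}. We have not seen Engberg's thesis, and our comparisons
of method are with \cite{PU}.

\bigskip
We use three standard estimates, valid for $x\ge3$, in which $r$ runs over
primes. By the upper bound sieve \cite[Theorem~2.2]{HR}, uniformly for all sets
$\R$ of primes,
\begin{equation}\label{eq:sieve}
\#\{n\le x:n\text{ has no prime factor in }\R\}
\ll x\exp\Bigl(-\sum_{r\in\R,\ r\le x}\frac1r\Bigr).
\end{equation}
By the form of Mertens' theorem due to Norton \cite{Norton} and Pomerance
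\cite{amicable}, uniformly for coprime positive integers $a,q$,
\begin{equation}\label{eq:AP}
\sum_{\substack{q<r\le x\\r\equiv a\ (\mathrm{mod}\ q)}}\frac1r
=\frac{\log\log x+O(\log2q)}{\varphi(q)}.
\end{equation}
Finally, if $K$ is a finite Galois extension of $\Q$, then Landau's prime ideal
theorem \cite[Chapter~8]{MV} and partial summation give
\begin{equation}\label{eq:split}
\sum_{\substack{r\le x\\r\text{ splits completely in }K}}\frac1r
=\frac{\log\log x}{[K:\Q]}+O_K(1).
\end{equation}
The last estimate is needed only when $b$ is twice a square, so never for
odd $p$.

The following lemma supplies the primes for both theorems. Studying $w(r)$
through splitting conditions goes back to Hasse \cite{Hasse}.

\begin{lemma}\label{lem:primes}
There is a set $\R$ of primes not dividing $2p$ such that, for all $k\ge3$ and
$x\ge3$, the set $\R_k=\{r\in\R:w(r)\ge k\}$ satisfies
$$
\sum_{r\in\R_k,\ r\le x}\frac1r=\frac{\log\log x}{2^{k+e}}+O_{p,k}(1).
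$$
If $p$ is odd, the implied constant does not depend on $k$.
\end{lemma}

\begin{proof}
Let $\R$ consist of the primes $r\equiv1\pmod{2^{e+3}}$ with $r\nmid p$ modulo
which $b$ is not a square (if $e=s$) or not a fourth power (if $e=s+1$). In
the second case $b$ is a square modulo $r$, because $r\equiv1\pmod8$. So in
both cases $v_2(l_b(r))=v_2(r-1)-(e-s)$. Thus the order of $p^2=b^{2^{s+1}}$
modulo $r$ has 2-adic valuation $v_2(r-1)-e-1>0$, and it follows that
$w(r)=v_2(r-1)-e$. With $n=k+e$, we conclude that
$$
\R_k=\{r\in\R:r\equiv1\ (\mathrm{mod}\ 2^n)\}.
$$

Suppose that $e=s$, as is the case for odd $p$. Then the odd part $b_0$ of $b$
is not a square, so the Jacobi symbol $(\cdot/b_0)$ is non-principal. By
quadratic reciprocity, $(b/r)=(r/b_0)$ for $r\equiv1\pmod8$. Hence $\R_k$ is
the set of primes in $\varphi(b_0)/2$ of the $2^{n-1}\varphi(b_0)$ reduced
classes modulo $q=2^nb_0$. Each class has at most one prime up to $q$, so
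\eqref{eq:AP} gives the result with error $O_p(1)$.

Suppose that $e=s+1$. The field $F$ of $2^n$-th roots of unity has degree
$2^{n-1}$ and contains $i$ and $\sqrt2$, hence $\sqrt b$. It does not contain
$b^{1/4}$, since $F/\Q$ is abelian and the real quartic field $\Q(b^{1/4})$ is
not normal. So $K=F(b^{1/4})$ is Galois over $\Q$ of degree $2^n$. With
finitely many exceptions, $\R_k$ is the set of primes that split completely in
$F$ but not in $K$, and the result follows from \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist0}]
Let $x$ be large and put $L=\log\log x$. If $2^jm\in\B_{p,0}$, then $j\ge2$
and $w(m)<w(2^j)<j$ by Lemma~\ref{lem:B0}, so $m$ has no prime factor in
$\R_{j+1}$. When $2^j\le L$ we have $\log\log(x/2^j)\ge L-1$, so by
\eqref{eq:sieve} and Lemma~\ref{lem:primes} the number of such $m\le x/2^j$ is
$$
\ll_p\frac{x}{2^j}\exp\Bigl(-\frac{L}{2^{j+1+e}}\Bigr)\ll_p\frac{2^jx}{L^2},
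$$
using $\exp(-z)\le2/z^2$. This gives the upper bound:
$$
\B_{p,0}(x)\ll_p\sum_{2^j\le L}\frac{2^jx}{L^2}+\sum_{2^j>L}\frac{x}{2^j}
\ll\frac xL.
$$

For the lower bound, one value of $j$ suffices. Choose $k$ with
$8|p|L\le2^k<16|p|L$, and put $j=k+v_2(p^2-1)$ and $y=x/2^j$. Since
$p^{2^i}+1\equiv2\pmod4$ for $i\ge1$, we have $v_2(p^{2^k}-1)=j-1$, and so
$w(2^j)>k$. At least $y/(2|p|)-1$ positive integers $m\le y$ satisfy
$m\equiv1\pmod{2|p|}$. By \eqref{eq:AP}, the number of positive integers up to
$y$ with a prime factor $r\equiv1\pmod{2^k}$ is at most
$$
y\sum_{\substack{r\le x\\r\equiv1\ (\mathrm{mod}\ 2^k)}}\frac1r
=y\,\frac{L+O(k)}{2^{k-1}}\le(1+o(1))\frac{y}{4|p|}.
$$
Discarding these leaves at least $y/(5|p|)\gg_px/L$ values of $m$. Each is
coprime to $2p$ and has $w(m)<k<w(2^j)$, so $2^jm\in\B_{p,0}$ by
Lemma~\ref{lem:B0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist1}]
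If $d$ is coprime to $p$ and has a prime factor $t\in\R_3\setminus\R_4$ as
well as a prime factor in $\R_4$, then $w(t)=3<w(d)$. So by
Theorem~\ref{thm:key}, each $d\in\B_{p,*}$ either has no prime factor in
$\R_3\setminus\R_4$ or has none in $\R_4$. By Lemma~\ref{lem:primes}, each of
these two sets has reciprocal sum $\epsilon_p\log\log x+O_p(1)$ up to $x$. The
theorem now follows from \eqref{eq:sieve}.
\end{proof}

\end{document}
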